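\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Interior and boundary $L^p$ and Schauder estimates for nonvariational H\"ormander operators with drift and coefficients measurable in one variable}
\author{Claude}
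\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the operator
\[
\cL=\sum_{i,j=1}^q a_{ij}(x)X_iX_j+a_0(x)X_0,
\]
built on an arbitrary system of smooth H\"ormander vector fields, with bounded, uniformly positive coefficients. Let $\tau$ be a smooth function which either has non-characteristic level sets or is a time variable, that is, $X_1\tau=\dots=X_q\tau=0\neq X_0\tau$.

We show that the estimates of Bramanti and Zhu need no regularity of the coefficients with respect to $\tau$. If the coefficients and $\cL u$ are H\"older continuous along the level sets of $\tau$, then so are $X_iX_ju$ and $X_0u$. If the coefficients have small mean oscillation along the level sets, then
\[
\|X_iX_ju\|_{L^p(U')}+\|X_0u\|_{L^p(U')}\le c\left\{\|\cL u\|_{L^p(U)}+\|u\|_{L^p(U)}\right\},\qquad 1<p<\infty.
\]
Both results hold in the interior and, for the Dirichlet problem, up to a smooth non-characteristic boundary. The $L^p$ estimate can fail if the coefficients jump across a hypersurface with a single characteristic point.
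\end{abstract}

\tableofcontents

\section{Introduction}

Let $X_0,X_1,\dots,X_q$ be smooth real vector fields in a domain $\Omega\subset\R^n$ whose iterated commutators span $\R^n$ at each point. The operator $\sum_{i=1}^qX_i^2+X_0$ is hypoelliptic by H\"ormander's theorem \cite{H}, and by Rothschild-Stein \cite{RS} it locally controls $X_iX_ju$ and $X_0u$ in $L^p$. This paper deals with the nonvariational operators
\begin{equation}\label{op}
\cL=\sum_{i,j=1}^q a_{ij}(x)X_iX_j+a_0(x)X_0 .
\end{equation}
For these, Bramanti-Zhu \cite{BZ} proved interior Schauder estimates when the coefficients are H\"older continuous, and interior $L^p$ estimates when they are $VMO$; see also the monograph \cite{BB}. Global versions, for homogeneous vector fields without drift, are due to Biagi-Bramanti \cite{BiB1} and Faini \cite{F}. All these results ask for regularity of the coefficients in every variable. In particular they exclude a jump across a hypersurface.

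Less is needed in the Euclidean theory. Krylov \cite{K1} allowed coefficients merely measurable in time, and Kim-Krylov \cite{KK} coefficients merely measurable in one space variable; for partial Schauder estimates see \cite{DSK}. Among degenerate operators, sharp estimates with coefficients measurable in time are known for the Kolmogorov-Fokker-Planck class, where the frozen operator has an explicit Gaussian fundamental solution: see Dong-Yastrzhembskiy \cite{DY} and Biagi-Bramanti \cite{BiB2,BiB3}. For other vector fields, Krylov \cite{K2} and, on Carnot groups, Bramanti \cite{Br} proved smoothness in space when the coefficients are measurable in time and smooth or constant in space.

At a non-characteristic boundary, Schauder estimates were obtained by Jerison \cite{J} on the Heisenberg group and, after \cite{BCC}, by Banerjee-Garofalo-Munive \cite{BGM} on all Carnot groups, without drift. For general vector fields and smooth coefficients, Street \cite{S2,S3} has recently established subelliptic estimates and heat kernel bounds up to such a boundary.

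The aim here is to prove $L^p$ and Schauder estimates for (\ref{op}), for \emph{arbitrary} H\"ormander vector fields with drift, when the coefficients are \emph{merely measurable} in one variable $\tau$. This variable may be a time or any non-characteristic function. In the second case the estimates hold \emph{up to the boundary} $\{\tau=0\}$. Both main theorems of \cite{BZ} are special cases (Remark \ref{rem:BZ}). To the best of our knowledge, the interior estimates are new already on the Heisenberg group, and the boundary estimates for general vector fields are new even for H\"older continuous coefficients.

The condition on $\tau$ cannot be dropped (Proposition \ref{prop:ex}), and a second rough variable cannot be allowed in general, even for uniformly elliptic or parabolic equations \cite{DK,DL}. Our results are local, concern derivatives of weight two, and require a smooth boundary. They therefore do not contain the global estimates quoted above, nor the higher order estimates of \cite{BGM}.

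The proof in \cite{BZ} freezes the coefficients at a point and uses a translation invariant fundamental solution on a homogeneous group. Here the frozen coefficients still depend on $\tau$ in an arbitrary way, so no such kernel is available. There is a second difficulty in the non-characteristic case. When the frozen operator is put in divergence form, it acquires a drift
\[
b_0(\tau)X_0+\sum_{j\ge2}b_{1j}(\tau)[X_1,X_j],
\]
which has rough coefficients and the same weight as the principal part. We show that Kohn's commutator argument \cite{Ko} can be arranged so that these coefficients are never differentiated. We rescale the resulting estimate to bound the kernels of powers of the resolvent. From these kernels we build singular integrals which represent all derivatives of weight two but one, and which annihilate every function of $\tau$. No lifting is used.

Several tools are borrowed. Tangential estimates and elliptic regularization go back to Kohn-Nirenberg \cite{KN}. Kernel bounds by rescaling of subelliptic estimates come from \cite{NSW,SC}, and the exponential weights are those of Davies \cite{Da}. The perturbation by sharp maximal functions is Krylov's \cite{K1}, and was brought to Carnot groups in \cite{BT}. The device of recovering the one bad derivative from the equation is taken from the Euclidean theory \cite{K1,KK}.

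\section{Assumptions and main results}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain. Give weight $2$ to $X_0$ and weight $1$ to $X_1,\dots,X_q$. For $I=(i_1,\dots,i_k)$ let $X_{[I]}=[X_{i_1},[\dots,[X_{i_{k-1}},X_{i_k}]]]$, and let $|I|$ be the sum of the weights. For $\mu\in(0,1]$ let $\cK_\mu$ be the compact convex set of pairs made of a symmetric matrix with eigenvalues in $[\mu,\mu^{-1}]$ and a number in $[\mu,\mu^{-1}]$.

\medskip
\noindent\textbf{Assumption (H).} For some $\ell\ge2$, the fields $X_{[I]}$ with $|I|\le\ell$ span $\R^n$ at each point of $\Omega$. The function $a=((a_{ij}),a_0)$ is Borel and takes values in $\cK_\mu$.

\medskip
\noindent\textbf{Assumption (T).} The function $\tau\in C^\infty(\Omega)$ satisfies in $\Omega$ one of the following:
\begin{itemize}
\item[(A)] $\sum_{i=1}^q(X_i\tau)^2>0$;
\item[(B)] $X_1\tau=\dots=X_q\tau=0$ and $X_0\tau\ne0$.
\end{itemize}
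The pair $(U,\Sigma)$ is either $(\Omega,\emptyset)$ or, in case (A) only, $(\{\tau>0\},\{\tau=0\})$. For $\Omega'\Subset\Omega$ we write $U'=U\cap\Omega'$; note that $U'$ may touch $\Sigma$.

\medskip
The distance $d(x,x')$ of Nagel-Stein-Wainger \cite{NSW} is the infimum of the $\delta>0$ for which $x,x'$ are joined by an absolutely continuous curve $\gamma:[0,1]\to\Omega$ with
\begin{equation}\label{curve}
\gamma'=\sum_{|I|\le\ell}\lambda_I\,X_{[I]}(\gamma),\qquad|\lambda_I|\le\delta^{|I|}\quad\text{a.e.}
\end{equation}
It is locally equivalent to the distance $d_X$ used in \cite{BZ}. Its balls are denoted by $B(x,r)$ and its H\"older spaces by $C^\alpha$. The space $C^\alpha_\tau(U)$ consists of the Borel functions with
\[
\|f\|_{C^\alpha_\tau(U)}=\sup_U|f|+\sup\left\{\frac{|f(x)-f(x')|}{d(x,x')^\alpha}:x\neq x'\in U,\ \tau(x)=\tau(x')\right\}<\infty .
\]
It contains every bounded Borel function of $\tau$. For $\Omega''\Subset\Omega$, the partial mean oscillation of the coefficients is
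\[
\eta_{\Omega''}(r)=\sup_{x\in\Omega'',\,t\le r}\ \inf_g\ \frac1{|B(x,t)|}\int_{B(x,t)\cap U}|a-g\circ\tau|,
\]
where $g$ runs over all Borel maps $\R\to\cK_\mu$. The Sobolev spaces are defined by the norms
\[
\|u\|_{S^{1,p}}=\|u\|_{L^p}+\sum_{i\ge1}\|X_iu\|_{L^p},\quad
\|u\|_{S^{2,p}}=\|u\|_{S^{1,p}}+\sum_{i,j\ge1}\|X_iX_ju\|_{L^p}+\|X_0u\|_{L^p}.
\]
Since at each point of $\Sigma$ some $X_i$, $i\ge1$, is transversal, functions in $S^{1,p}(U)$ have a trace on $\Sigma$.

\begin{theorem}\label{thm:S}
Assume (H), (T) and $a\in C^\alpha_\tau(U)$ for some $\alpha\in(0,1)$. Let $u\in S^{2,p_*}(U)$ for some $p_*>1$, with $u=0$ on $\Sigma$ and $\cL u\in C^\alpha_\tau(U)$. Then, for $\Omega'\Subset\Omega$ and $i,j=1,\dots,q$,
\begin{multline}\label{eq:S}
\|u\|_{C^\alpha(U')}+\|X_iu\|_{C^\alpha(U')}+\|X_iX_ju\|_{C^\alpha_\tau(U')}+\|X_0u\|_{C^\alpha_\tau(U')}\\
\le c\left\{\|\cL u\|_{C^\alpha_\tau(U)}+\|u\|_{L^\infty(U)}\right\},
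\end{multline}
with $c$ depending only on the vector fields, $\tau,\Omega',\Omega,\mu,\alpha$ and $\|a\|_{C^\alpha_\tau(U)}$. Moreover:
\begin{itemize}
\item[(i)] Let $Z$ be a combination of $X_1,\dots,X_q$ with smooth coefficients such that $Z\tau\equiv0$. Then $ZX_iu$ and $X_iZu$ obey the same bound in $C^\alpha(U')$, with $c$ depending also on $Z$. In case (A), so does $X_0u$.
\item[(ii)] If $a$ and $\cL u$ belong to $C^\alpha(U)$, the statement holds with $C^\alpha$ in place of $C^\alpha_\tau$ throughout.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:L}
Assume (H) and (T). Let $1<p_*\le p<\infty$ and $\Omega'\Subset\Omega''\Subset\Omega$. There is $\delta>0$, depending only on the vector fields, the domains, $\tau,\mu,p_*,p$, with the following property. Suppose that $\eta_{\Omega''}(r_1)\le\delta$ for some $r_1>0$. If $u\in S^{2,p_*}(U)$, $u=0$ on $\Sigma$ and $\cL u\in L^p(U)$, then $u\in S^{2,p}(U')$ and
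\begin{equation}\label{eq:L}
\|u\|_{S^{2,p}(U')}\le c\left\{\|\cL u\|_{L^p(U)}+\|u\|_{L^p(U)}\right\},
\end{equation}
where $c$ depends only on $r_1$ and on the same quantities as $\delta$.
\end{theorem}

\begin{remark}\label{rem:BZ}
Given any operator (\ref{op}), add a variable $y\in(-1,1)$ and the field $X_{q+1}=\partial_y$. The function $\tau=y$ satisfies (A), and the new distance is $\max\{d(x,x'),|y-y'|\}$. Applying our theorems to $\cL+\partial_y^2$ and to functions independent of $y$ gives \cite[Theorems 2.1 and 2.2]{BZ}.
\end{remark}

\begin{remark}
Case (A) allows piecewise continuous coefficients which jump across any smooth non-characteristic hypersurface. It also covers kinetic operators whose coefficients are measurable in one component of the velocity. Case (B), with $\tau=t$, covers all operators $\sum a_{ij}(t,x)X_iX_j+Y-\partial_t$ with coefficients measurable in $t$, where $X_i,Y$ have no $\partial_t$ component and $Y-\partial_t,X_1,\dots,X_q$ satisfy H\"ormander's condition.
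\end{remark}

\begin{proposition}\label{prop:ex}
In $\R^2$ let $X_1=\partial_x$, $X_0=-\partial_t$, $\tau=t+x^2$. Fix any $A>1$ and let $\cL=a\,\partial_x^2-\partial_t$, with $a=1$ for $\tau<0$ and $a=A$ for $\tau\ge0$. There is $p\in(1,\infty)$ such that, for all bounded domains $0\in\Omega'\Subset\Omega=U$, no constant $c$ makes (\ref{eq:L}) true for every $u\in S^{2,p}(\Omega)$.
\end{proposition}

Here $\eta\equiv0$ and $X_0\tau\ne0$, and the origin is the only characteristic point of the curve where $a$ jumps.

\section{Known results and preparatory material}

\subsection{A normal form for the vector fields}\label{sec:normal}

Write the points of $\T^n=(\R/\mathbb Z)^n$ as $x=(y,z)\in\T\times\T^{n-1}$, and let $Q_\rho=(-\rho,\rho)^n$, $\rho\le1/4$. A vector field is \emph{tangential} if it has no $\partial_y$ component. A system $X_0,\dots,X_m$ satisfying H\"ormander's condition of weight $\ell$ is \emph{adapted} if $X_e=\partial_y$ for an index $e\in\{0,1\}$ and the other fields are tangential. Then every $X_{[I]}$ with $I\ne(e)$ is tangential, and these commutators span the tangential directions.

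\begin{lemma}\label{lem:normal}
Assume (H), (T) and let $\bar x\in\Omega$. There are coordinates $(y,z)\in Q_\rho$ around $\bar x$ and an adapted system $X_0',\dots,X_q'$ such that
\begin{equation}\label{normal}
\kappa^{-1}\cL=\cL'+\sum_{i\ge1}h_iX_i',\qquad\cL'=\sum_{i,j\ge1}a'_{ij}X_i'X_j'+a_0'X_0' .
\end{equation}
In case (A), $e=1$, $y=\tau-\tau(\bar x)$ and $a_{11}'=1$. In case (B), $e=0$, $y=\pm(\tau-\tau(\bar x))$ and $a_0'=1$. The quantities $\kappa^{\pm1},h_i,a'$ are smooth functions of $(x,a(x))\in\overline{Q_\rho}\times\cK_\mu$, and $a'$ takes values in some $\cK_{\mu'}$. The two systems define locally equivalent distances and Sobolev norms.
\end{lemma}

\begin{proof}
In case (A), renumber so that $X_1\tau(\bar x)\ne0$, and set $X_1'=X_1/(X_1\tau)$ and $X_j'=X_j-(X_j\tau)X_1'$ for $j\ne1$, including $j=0$. In case (B), change the sign of $\tau$ if necessary so that $X_0\tau>0$, and set $X_0'=X_0/(X_0\tau)$ and $X_j'=X_j$ for $j\ge1$. Then $X_e'\tau=1$ and $X_j'\tau=0$ for $j\ne e$. Take coordinates $z$ on the level set through $\bar x$ and keep them constant along the flow of $X_e'$.

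We have $X_i=\sum_{k\ge1}\sigma_{ik}X_k'$ for $i\ge1$, with $\sigma$ smooth and invertible, and $X_0=\sigma_0X_0'+\sigma_0'X_1'$ with $\sigma_0>0$. This gives (\ref{normal}), with $\kappa=\sum a_{ij}\sigma_{i1}\sigma_{j1}$ in case (A) and $\kappa=a_0\sigma_0$ in case (B). By Leibniz' rule, a commutator of weight $k$ of either system is a smooth combination of commutators of weight at most $k$ of the other. Hence H\"ormander's condition is preserved and the distances are locally equivalent.
\end{proof}

An adapted system on $Q_\rho$ has an \emph{extension} to $\T^n$. Keep $X_e=\partial_y$. Multiply the other fields by a function in $C_0^\infty(Q_\rho)$ equal to $1$ on $Q_{3\rho/4}$. Add the fields $\chi\partial_{z_k}$, of weight one, where $\chi$ is smooth, $\chi=0$ on $Q_{\rho/2}$ and $\chi=1$ outside $Q_{2\rho/3}$. The new system is adapted on $\T^n$, and on $Q_{\rho/2}$ it is the old one together with some zero fields. Coefficient matrices are enlarged by an identity block.

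Until the end of Section \ref{sec:SI}, $X_0,\dots,X_m$ is an adapted system on $\T^n$, and $d$ is its distance. We work on
\[
M=J\times\T^{n-1},\qquad J=\T\ \text{ if }e=0,\qquad J\subset[-\tfrac14,\tfrac14]\text{ a closed interval if }e=1,
\]
and we let $\cC$ be the space of real smooth functions on $M$ which vanish on $\partial M$.

\subsection{Metric balls and scaling}

The next theorem is due to Nagel-Stein-Wainger \cite{NSW}; for this formulation see \cite{S1} and \cite[Section 7]{SS}.

\begin{theorem}\label{thm:NSW}
The distance $d$ induces the usual topology, and $|B(x,2r)|\le C|B(x,r)|$. There are $r_0>0$ and a Euclidean ball $O\subset\R^n$ centered at $0$ such that, for $x\in\T^n$ and $r\le r_0$, there is a diffeomorphism $\Phi$ of $O$ onto an open subset of $B(x,r)$ with the following properties, uniformly in $x$ and $r$:
\begin{itemize}
\item[(i)] $\Phi(0)=x$ and $|\det d\Phi|\simeq|B(x,r)|$;
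\item[(ii)] the fields $Y_{[I]}=\Phi^*(r^{|I|}X_{[I]})$, $|I|\le\ell$, are bounded in every $C^k(O)$;
\item[(iii)] $\max|\det(Y_{[I_1]},\dots,Y_{[I_n]})|\ge c>0$ at each point of $O$.
\end{itemize}
\end{theorem}

\begin{lemma}\label{lem:scale}
In Theorem \ref{thm:NSW} one can replace $O$ by a fixed cube $Q_\rho$ and arrange that $Y_0,\dots,Y_m$ is adapted, with $y(\Phi(w))=y(x)+r^{2-e}w_1$. Moreover $\log|\det d\Phi|$ is uniformly Lipschitz. There is $c_0>0$ such that, if $d(x,x')\le c_0r$, then $x'=\Phi(w)$ with $w\in Q_{\rho/4}$ and $|w|\le Cd(x,x')/r$.
\end{lemma}

\begin{proof}
The function $\sigma=r^{e-2}(y\circ\Phi-y(x))$ satisfies $Y_e\sigma=1$ and $Y_{[I]}\sigma=0$ for $I\ne(e)$. By (ii) and (iii) it is bounded in every $C^k$, and $|\nabla\sigma|\simeq1$. Write $\{\sigma=0\}$ near $0$ as a graph $w'\mapsto\Xi(w')$ over its tangent plane. By the inverse function theorem, $(w_1,w')\mapsto\exp(w_1Y_e)\Xi(w')$ is a diffeomorphism on a cube of uniform size, with uniform bounds for it and its inverse. Composing $\Phi$ with this map proves the first claim.

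The second follows from (ii), (iii) and the identity
\[
Y_{[I]}\log|\det d\Phi|=r^{|I|}(\dv X_{[I]})\circ\Phi-\dv Y_{[I]}.
\]
For the third, a curve (\ref{curve}) issuing from $x$, with $\delta\le r$, pulls back to a curve of speed at most $C\delta/r$. It cannot leave $Q_{\rho/4}$ if $\delta/r$ is small.
\end{proof}

If $e=1$, then $y$ is $1$-Lipschitz for $d$. So for $x\in M$ and $r$ small, $B(x,r)\cap M$ contains the ball of radius $r/2$ centered at one of the points $(y\pm r/2,z)$. Hence in both cases $|B(x,r)\cap M|\simeq|B(x,r)|$, and $(M,d,dx)$ is a compact doubling space. From now on balls are taken in $M$. By doubling there is $\nu>0$ with $|B(x,r)|\ge cr^\nu$ for $r\le\operatorname{diam}M$.

\subsection{Maximal functions and singular integrals}

We write $(f)_B$ for the average of $f$ on $B$, and
\[
\osc(f,B)=(|f-(f)_B|)_B,\quad f^\#(x)=\sup_{B\ni x}\osc(f,B),\quad\cM_pf(x)=\sup_{B\ni x}(|f|^p)_B^{1/p}.
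\]
Functions may be vector valued. Besides the maximal theorem, we use three classical facts.

\begin{itemize}
\item[(F1)] (Cotlar-Stein \cite[Ch.~VII]{St}.) If $\|A_tA_r^*\|+\|A_t^*A_r\|\le C(t/r)^{1/2}$ on $L^2$ for $t\le r\le r_0$, then the operators $\int_\delta^{r_0}A_r\,dr/r$ are bounded on $L^2$ uniformly in $\delta$.
\item[(F2)] (\cite[Ch.~III]{CW}.) Let an integral operator with bounded kernel $\Gamma$ have $L^2$ norm at most $C$. Suppose that $\int_{d(x,\xi)\ge2d(x,x')}|\Gamma(x,\xi)-\Gamma(x',\xi)|\,d\xi\le C$, and likewise for the transposed kernel. Then its $L^p$ norm is at most $c_pC$ for $1<p<\infty$.
\item[(F3)] (Campanato's criterion, \cite{MS}.) If $\beta>0$ and $\osc(f,B(x,t))\le Ct^\beta$ for all balls, then, after modification on a null set, $\|f\|_{C^\beta}\le c(C+\|f\|_{L^1})$.
\end{itemize}

We need the Fefferman-Stein argument in a form which does not presuppose that $f\in L^p$.

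\begin{lemma}\label{lem:FS}
Let $1<p_1<p_*\le p<\infty$. There is $\epsilon_0>0$ such that, if $f\in L^{p_*}(M)$, $0\le G\in L^p(M)$ and $f^\#\le G+\epsilon_0\cM_{p_1}f$, then $\|f\|_{L^p}\le C(\|G\|_{L^p}+\|f\|_{L^1})$.
\end{lemma}

\begin{proof}
For $\lambda>C\|f\|_{L^1}$ the open set $E=\{\cM_1f>\lambda\}$ is not all of $M$. Cover it by balls $B_k=B(x_k,d(x_k,M\setminus E))$ with the $\frac15B_k$ disjoint. Then $(|f|)_{3B_k}\le\lambda$. If a ball meets $B_k$ and is not contained in $3B_k$, its fourfold dilate meets $M\setminus E$. So, for a constant $C_1$, at the points of $B_k$ where $\cM_1f>C_1\lambda$ we have $\cM_1\big((f-(f)_{3B_k})1_{3B_k}\big)>\lambda$. The weak $(1,1)$ inequality then gives, for $\gamma\in(0,1)$,
\begin{equation}\label{goodl}
|\{\cM_1f>C_1\lambda\}|\le C\gamma|\{\cM_1f>\lambda\}|+|\{f^\#>\gamma\lambda\}| .
\end{equation}
For $\Theta>0$ put $\mathcal I(H)=\int_0^\infty\lambda^{p_*-1}\min(\lambda,\Theta)^{p-p_*}|\{H>\lambda\}|\,d\lambda$. This is finite for $H\in L^{p_*}$, and $\mathcal I(cH)\le\max(c^{p_*},c^p)\mathcal I(H)$. Integrating (\ref{goodl}) with $\gamma$ small, we get
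\[
\mathcal I(|f|)\le\mathcal I(\cM_1f)\le C\mathcal I(f^\#)+C\|f\|_{L^1}^p .
\]
Integrating $|\{\cM_{p_1}f>\lambda\}|\le C\lambda^{-p_1}\int_{|f|>\lambda/2}|f|^{p_1}$, we get $\mathcal I(\cM_{p_1}f)\le C\mathcal I(|f|)$. The constants do not depend on $\Theta$. Thus
\[
\mathcal I(|f|)\le C\big(\|G\|_{L^p}^p+\|f\|_{L^1}^p+\epsilon_0^{p_*}\mathcal I(|f|)\big).
\]
Absorb the last term and let $\Theta\to\infty$.
\end{proof}

\subsection{Function spaces}

Let $\cS^p$ be the space of the functions in $S^{2,p}(M)$ with zero trace on $\partial M$.

\begin{lemma}\label{lem:dense}
$\cC$ is dense in $\cS^p$ for $1<p<\infty$.
\end{lemma}

\begin{proof}
This is Friedrichs' argument. Let $E_\delta$ be a mollifier in $z$. Consider the operators acting in $z$ with kernels $\delta^{1-n}k(y,z,(z-z')/\delta,\delta)$, where $k$ is smooth up to $\delta=0$ and compactly supported in its third argument. They are bounded on $L^p$ uniformly in $\delta$, and their class is stable under commutation with each $X_i$. Hence $[X_i,E_\delta]$ and $[X_i,[X_j,E_\delta]]$, which tend to $0$ on smooth functions, tend to $0$ strongly on $L^p$. For any operator $S$,
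\begin{equation}\label{comm}
[X_iX_j,S]=[X_j,S]X_i+[X_i,S]X_j+[X_i,[X_j,S]].
\end{equation}
So $E_\delta v\to v$ in $S^{2,p}$ for $v\in\cS^p$. Finally, $E_\delta v$ lies in $W^{1+e,p}(J;C^k(\T^{n-1}))$ for all $k$ and vanishes on $\partial J$. Smoothing in $y$, and subtracting a function affine in $y$ if $e=1$, approximates it by elements of $\cC$.
\end{proof}

\section{Frozen operators and representation formulas}

A \emph{frozen coefficient} is a measurable map $b=((b_{ij}),b_0):\T\to\cK_\mu$, with $b_{11}=1$ if $e=1$ and $b_0=1$ if $e=0$. The corresponding \emph{frozen operator} is
\begin{equation}\label{frozen}
L=L_b=\sum_{i,j=1}^mb_{ij}(y)X_iX_j+b_0(y)X_0=\partial_y^{1+e}+\sum_{D\in\cD}b_D(y)D.
\end{equation}
Here $\cD$ is the list of the operators $X_iX_j$ ($i,j\ge1$) and $X_0$, with $X_1X_1$ removed if $e=1$ and $X_0$ removed if $e=0$. Each $D\in\cD$ annihilates the functions of $y$ and contains at most $e$ derivatives in $y$. We set $\cD^+=\cD\cup\{1,X_1,\dots,X_m\}$ and write $|D|\in\{0,1,2\}$ for the weight of $D$.

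In this section $b$ is smooth, but \emph{no estimate depends on its derivatives}. In \S\S\ref{sec:sub} and \ref{sec:loc} the constants implied by $\lesssim$ depend only on $n,m,\ell,\mu$, the Sobolev indices and cutoffs involved, finitely many $C^k$ norms of the fields, and lower bounds for $|J|$ and for $\max|\det(X_{[I_1]},\dots,X_{[I_n]})|$.

\subsection{A subelliptic estimate}\label{sec:sub}

Let $\|\cdot\|$ and $\ip\cdot\cdot$ refer to $L^2(M)$, let $^*$ denote formal adjoints, and put
\[
Xu=(X_1u,\dots,X_mu),\quad\Lambda=(1-\Delta_z)^{1/2},\quad\|u\|_s=\|\Lambda^su\|,\quad N_s(u)=\|u\|_s+\|Xu\|_s .
\]
We can write
\begin{equation}\label{div}
L=\sum_{i,j\ge1}X_ic_{ij}X_j+W .
\end{equation}
If $e=0$, take $c_{ij}=b_{ij}$ and $W=X_0$. If $e=1$, take $c_{11}=1$, and $c_{1j}=0$, $c_{j1}=2b_{1j}$, $c_{ij}=b_{ij}$ for $i,j\ge2$, and
\[
W=b_0X_0+\sum_{j\ge2}b_{1j}[X_1,X_j].
\]
In both cases the symmetric part of $(c_{ij})$ is $(b_{ij})$, and $\dv W$ contains no derivative of $b$. Integration by parts gives, for $u\in\cC$ and $\phi$ Lipschitz,
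\begin{equation}\label{energy}
-\ip{Lu}{\phi^2u}\ge\frac\mu2\|\phi Xu\|^2-C\int_M\big(\phi^2+|X\phi|^2+|\phi W\phi|\big)u^2 .
\end{equation}

Let $\Psi^s$ be the class of pseudodifferential operators of order $s$ on $\T^{n-1}$ which depend smoothly on $y$. Those used below are built from powers of $\Lambda$ and the fields, independently of $b$. Let $\Psi_b^s$ consist of the finite sums of such operators multiplied by $1$ or by entries of $b$. All these operators preserve $\cC$ and commute with functions of $y$. If $S\in\Psi^s$, then $[X_i,S]\in\Psi^s$ for $0\le i\le m$. Hence, by (\ref{frozen}) and (\ref{comm}),
\begin{equation}\label{LS}
[W,S]\in\Psi^s_b,\qquad[L,S]=\sum_{i\ge1}S_iX_i+S_0\quad\text{with }S_i\in\Psi_b^s .
\end{equation}

\begin{lemma}\label{lem:kohn}
Let $2\varepsilon=4^{-\ell}$. Then $\|u\|_{2\varepsilon}\lesssim\|Lu\|+\|u\|$ for $u\in\cC$.
\end{lemma}

\begin{proof}
Put $E=\|Lu\|+\|u\|$. By (\ref{energy}), $\|Xu\|\lesssim E$. Then (\ref{div}) gives $|\ip{Wu}w|\lesssim E\,N_0(w)$ for $w\in\cC$. If $P\in\Psi^\theta$ with $\theta\ge0$, then $\|LPu\|_{-\theta}\lesssim E$ by (\ref{LS}), so (\ref{energy}) gives $N_0(Pu)^2\lesssim E\|Pu\|_\theta+\|Pu\|^2$. Therefore
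\begin{equation}\label{WP}
|\ip{Wu}{Pu}|\lesssim E\,(E+\|Pu\|_\theta).
\end{equation}

Say that a smooth tangential field $Y$ has \emph{gain} $\delta\in(0,1]$ if $\|Yu\|_{\delta-1}\lesssim E$ for all $u\in\cC$. The fields $X_j$ with $j\ge1$, $j\ne e$ have gain $1$.

Let $Y$ have gain $\delta$, let $V$ be one of $X_1,\dots,X_m,W$, and let $S\in\Psi^\sigma$ with $\sigma\le\delta-1$. We have $V^*S=-SV+S'$ with $S'\in\Psi^\sigma_b$, and $Y^*S=-SY+S''$ with $S''\in\Psi^\sigma$. As $Yu$ and $Su$ belong to $\cC$,
\begin{equation}\label{bracket}
\ip{[V,Y]u}{Su}=\ip{Yu}{V^*Su}-\ip{Vu}{Y^*Su}=\ip{Vu}{Pu}+\ip{Yu}{S'u},
\end{equation}
where $P=(S-S^*)Y-S''\in\Psi^{\sigma+1}$. Moreover
\begin{equation}\label{bracket2}
|\ip{Yu}{S'u}|\lesssim E^2,\qquad\|Pu\|_{\delta-1-\sigma}\lesssim\|Yu\|_{\delta-1}+\|u\|\lesssim E .
\end{equation}

\emph{Step 1: for $i\ge1$, $Z=[X_i,Y]$ has gain $\delta/2$.} Take $V=X_i$ and $S=\Lambda^{\delta-2}Z$, so that $\sigma=\delta-1$. The left side of (\ref{bracket}) is $\|Zu\|^2_{\delta/2-1}$, and the right side is $O(E^2)$ by (\ref{bracket2}).

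\emph{Step 2: $Z=[X_0,Y]$ has gain $\delta/4$.} Take $V=W$ and $S=\Lambda^{\delta/2-2}Z$, so that $\sigma=\delta/2-1$. By (\ref{bracket}), (\ref{bracket2}) and (\ref{WP}) with $\theta=\delta/2$, we have $|\ip{[W,Y]u}{Su}|\lesssim E^2$. Since $Y$ annihilates $b$,
\[
[W,Y]=b_0Z+\sum_{j\ge2}b_{1j}\big([X_1,[X_j,Y]]-[X_j,[X_1,Y]]\big),
\]
the sum being absent if $e=0$. The double commutators have gain $\delta/4$ by Step 1. Since $b_0\ge\mu$ and $b$ commutes with $\Lambda$, we obtain
\[
\mu\|Zu\|_{\delta/4-1}^2\le\ip{b_0Zu}{Su}\lesssim E^2+E\|Zu\|_{\delta/4-1}.
\]

\emph{Step 3: if $e=1$, then $X_0$ has gain $1/2$.} The fields $[X_1,X_j]$ have gain $1/2$ by Step 1. So (\ref{WP}), with $P=\Lambda^{-1}X_0$ and $\theta=0$, gives $\mu\|X_0u\|_{-1/2}^2\lesssim E^2+E\|X_0u\|_{-1/2}$.

Up to sign, a nonzero $X_{[I]}$ with $I\ne(e)$ can be written with its last index different from $e$. By the three steps it has gain $4^{-\ell}$ if $|I|\le\ell$. Each $\partial_{z_k}$ is a smooth combination of these fields, so $\|\partial_{z_k}u\|_{2\varepsilon-1}\lesssim E$.
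\end{proof}

\begin{proposition}\label{prop:sub}
For every $s\in\R$ there is $\lambda_s\lesssim1$ such that, for $u\in\cC$,
\begin{align}
N_s(u)^2&\lesssim\ip{(\lambda-L)u}{\Lambda^{2s}u}\qquad\text{if }\lambda\ge\lambda_s,\label{coer}\\
N_{s+\varepsilon}(u)&\lesssim\|Lu\|_s+\|u\|_s.\label{sub}
\end{align}
For $\lambda\ge\lambda_0$, both $\lambda-L$ and $\lambda-L^*$ are bijections of $\cC$ onto $C^\infty(M)$. If $v\in\cC$ and $L^*v=g_0+\sum_{i\ge1}X_i^*g_i$ with smooth $g_i$, then
\begin{equation}\label{subadj}
\|v\|_{s+\varepsilon}+N_s(v)\lesssim\|v\|_s+\sum_{i\ge0}\|g_i\|_s .
\end{equation}
\end{proposition}

\begin{proof}
Let $w=\Lambda^su$, so that $N_0(w)\simeq N_s(u)$. By (\ref{LS}), $\|\Lambda^sLu-Lw\|\lesssim N_0(w)$. Together with (\ref{energy}) this gives (\ref{coer}). Put $E_s=\|Lu\|_s+\|u\|_s$. By (\ref{coer}), $N_s(u)\lesssim E_s$. Hence $\|Lw\|\lesssim E_s$, and Lemma \ref{lem:kohn} gives $\|u\|_{s+2\varepsilon}\lesssim E_s$. Now (\ref{coer}) at the level $s+\varepsilon$ yields $N_{s+\varepsilon}(u)^2\lesssim E_s\|u\|_{s+2\varepsilon}$, which proves (\ref{sub}).

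Injectivity of $\lambda-L$ and $\lambda-L^*$ follows from (\ref{coer}) with $s=0$. For surjectivity, add the fields $\sqrt\delta\,\partial_{z_k}$, $0<\delta\le1$, to the system. Then $L+\delta\Delta_z$ is a frozen operator which satisfies (\ref{sub}) uniformly in $\delta$. It is elliptic if $e=1$ and parabolic if $e=0$. By the energy inequality and classical regularity theory, $(\lambda-L-\delta\Delta_z)u_\delta=f$ has a solution $u_\delta\in\cC$ for each $f\in C^\infty(M)$, with $N_0(u_\delta)\lesssim\|f\|$. Iterating (\ref{sub}) bounds every $N_s(u_\delta)$, and the equation then bounds all derivatives in $y$. A subsequence converges to a solution in $\cC$.

The same argument applies to $L^*$, because here the bounds are allowed to depend on $b$. Indeed, $L^*$ differs by terms $\sum_{i\ge1}f_iX_i+f_0$, with smooth $f_i$, from the frozen operator of the system $-X_0,X_1,\dots,X_m$ (reverse $y$ if $e=0$). These terms only add $CN_s(u)$ to the right side of (\ref{sub}).

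To prove (\ref{subadj}), call $G$ its right side and let $\lambda=\max(\lambda_0,\lambda_{-s},\lambda_{-s-\varepsilon})$. For $u\in\cC$,
\[
|\ip{(\lambda-L)u}v|=\Big|\ip u{\lambda v-g_0}-\sum_{i\ge1}\ip{X_iu}{g_i}\Big|\lesssim G\,N_{-s}(u).
\]
By (\ref{sub}) and (\ref{coer}), $N_{-s}(u)\lesssim\|(\lambda-L)u\|_{-s-\varepsilon}$. Since $\lambda-L$ is onto, $\|v\|_{s+\varepsilon}\lesssim G$. Choosing instead $u=\Lambda^{2s}v$ and using (\ref{coer}) at the level $-s$, we get $N_s(v)\simeq N_{-s}(u)\lesssim G$.
\end{proof}

\subsection{Local estimates}\label{sec:loc}

Fix an integer $K\ge3+(n+7)/\varepsilon$.

\begin{lemma}\label{lem:local}
Let $\omega'\Subset\omega$ be open sets in $\T^n$ and let $u$ be smooth in $M\cap\omega$.

(i) If $L^ku=0$ on $\partial M\cap\omega$ for $0\le k<K$, then for $D\in\cD^+$
\[
\sup_{M\cap\omega'}(|Du|+|\nabla Du|)\lesssim\sum_{k=0}^K\|L^ku\|_{L^2(M\cap\omega)} .
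\]

(ii) If $(L^*)^ku=0$ on $\partial M\cap\omega$ for $0\le k<K$, then the Euclidean $C^{1/2}$ norm of $u$ on $M\cap\omega'$ is $\lesssim\sum_{k=0}^K\|(L^*)^ku\|_{L^2(M\cap\omega)}$.
\end{lemma}

\begin{proof}
Let $\cN$ be the sum on the right, and $s=n+7$. Below $\zeta,\zeta'\in C_0^\infty(\omega)$ are arbitrary cutoffs with $\zeta'=1$ near $\supp\zeta$. We have
\begin{equation}\label{cut}
[L,\zeta]=2\sum b_{ij}(X_i\zeta)X_j+(L\zeta),\qquad[L^*,\zeta]w=-2\sum X_j^*\big(b_{ij}(X_i\zeta)w\big)-(L\zeta)w .
\end{equation}

(i) By (\ref{energy}), $N_0(\zeta L^ku)\lesssim\cN$ for $k<K$. By (\ref{sub}) and (\ref{cut}),
\[
N_{t+\varepsilon}(\zeta L^ku)\lesssim\|\zeta L^{k+1}u\|_t+N_t(\zeta'L^ku).
\]
By induction on $j$, $N_{j\varepsilon}(\zeta L^ku)\lesssim\cN$ whenever $j+k<K$. Hence both $w=\zeta u$ and $w=\zeta Lu$ satisfy $N_s(w)+\|Lw\|_s\lesssim\cN$, and (\ref{frozen}) gives $\|\partial_y^{1+e}w\|_{s-2}\lesssim\cN$. By the Sobolev embedding in $y$, the functions $\partial_y^lw$, $l\le e$, are bounded by $C\cN$ in $L^\infty(J;H^{s-2})$. Using (\ref{frozen}) once more, $\zeta\partial_y^{1+e}u$ is bounded by $C\cN$ in $L^\infty(J;H^{s-4})$. The Sobolev embedding in $z$ now gives $|\partial_y^l\partial_z^\beta u|\lesssim\cN$ on $M\cap\omega'$ for $l\le1+e$ and $|\beta|\le3$. This suffices, since $D$ contains at most $e$ derivatives in $y$.

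(ii) By (\ref{subadj}) and (\ref{cut}), $w=(L^*)^ku$ with $k<K$ satisfies
\[
\|\zeta w\|_{t+\varepsilon}+N_t(\zeta w)\lesssim\|\zeta L^*w\|_t+\|\zeta'w\|_t.
\]
The same induction gives $N_s(\zeta u)+\|\zeta L^*u\|_s\lesssim\cN$. If $e=1$, this bounds $\|\partial_y(\zeta u)\|_s$. If $e=0$, the identity $\partial_yu=-L^*u+\sum b_DD^*u$ bounds $\|\partial_y(\zeta u)\|_{s-2}$. It remains to use $H^1(J;H^{s-2})\subset C^{1/2}(M)$.
\end{proof}

\subsection{Resolvent kernels and representation formulas}

From now on the system and $M$ are fixed. Constants may depend on them and on $\mu$, but not otherwise on $b$. For $r\le r_0$, with $r_0$ small, Proposition \ref{prop:sub} defines
\[
R_r=(1-r^2L)^{-1},\qquad R_r^*=(1-r^2L^*)^{-1}.
\]
These operators map $C^\infty(M)$ onto $\cC$, and they extend to mutually adjoint bounded operators on $L^2(M)$.

\begin{theorem}\label{thm:kernel}
There are $r_0,\theta>0$ with the following property. Put
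\[
h_r(x,\xi)=|B(x,r)|^{-1}\exp\big(-\theta d(x,\xi)/(2r)\big).
\]
For $r\le r_0$, $D\in\cD^+$ and $j\in\{0,1\}$, the operator $r^{|D|}DR_r^{2K+j}$ has a kernel $k_r$ with
\begin{align}
|k_r(x,\xi)|&\lesssim h_r(x,\xi),\label{k1}\\
|k_r(x,\xi)-k_r(x',\xi)|&\lesssim\min\{1,d(x,x')/r\}\,\big(h_r(x,\xi)+h_r(x',\xi)\big),\label{k2}\\
|k_r(x,\xi)-k_r(x,\xi')|&\lesssim\min\{1,d(\xi,\xi')/r\}^{1/2}\big(h_r(x,\xi)+h_r(x,\xi')\big).\label{k3}
\end{align}
\end{theorem}

\begin{proof}
\emph{Weighted bounds.} Define a distance $d_r$ on $\T^n$ as in (\ref{curve}), but with the constraints $|\lambda_I|\le\delta r^{|I|}$. The function $d_r(x,\cdot)$ is Lipschitz in the Euclidean sense, and $|r^{|I|}X_{[I]}d_r(x,\cdot)|\le1$ a.e.\ for $|I|\le\ell$. Directly from the definitions, $d_r\le1$ where $d<r$, and $d/r\le1+d_r$ everywhere.

Let $\phi_x=\exp(-\theta d_r(x,\cdot))$ with $\theta\le1$. For $\phi=\phi_x^{\pm1}$ we have $|X\phi|\lesssim\theta\phi/r$ and $|W\phi|\lesssim\theta\phi/r^2$. So (\ref{energy}) gives
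\[
\ip{(1-r^2L)u}{\phi^2u}\ge(1-Cr^2-C\theta)\|\phi u\|^2.
\]
For small $r_0$ and $\theta$, using duality for $R_r^*$, we conclude that
\begin{equation}\label{weighted}
\|\phi_x^{\pm1}R_rf\|\le2\|\phi_x^{\pm1}f\|,\qquad\|\phi_x^{\pm1}R^*_rf\|\le2\|\phi_x^{\pm1}f\| .
\end{equation}

\emph{Pointwise bounds.} Let $f$ be smooth and $u=R_r^Kf$. For $k\le K$ we have $(r^2L)^ku=(R_r-1)^kR_r^{K-k}f$, and this function lies in $\cC$ if $k<K$. By (\ref{weighted}), its norm in $L^2(B(x,r))$ is $\lesssim\|\phi_xf\|$.

Take $\Phi$ from Lemma \ref{lem:scale}, and extend $Y_0,\dots,Y_m$ to $\T^n$ as in \S\ref{sec:normal}. On $Q_{\rho/2}$ the pullback of $r^2L$ coincides with a frozen operator $\widetilde L$ of the extended system, with coefficient $b(y(x)+r^{2-e}w_1)$. If $e=1$, the role of $J$ is played by $\{|w_1|\le\rho:\ y(x)+rw_1\in J\}$, an interval of length at least $\rho$. Thus Lemma \ref{lem:local}(i) applies to $u\circ\Phi$, with $\omega=Q_{\rho/2}$, $\omega'=Q_{\rho/4}$ and constants independent of $x,r,b$. By the Riesz representation theorem, its conclusion says that $r^{|D|}DR_r^Kf(x)=\ip f{\alpha_x}$, where, for $d(x,x')\le c_0r$,
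\[
\|\phi_x^{-1}\alpha_x\|\lesssim|B(x,r)|^{-1/2},\qquad\|\phi_x^{-1}(\alpha_x-\alpha_{x'})\|\lesssim\frac{d(x,x')}r|B(x,r)|^{-1/2}.
\]

Let $\mathcal J=|\det d\Phi|/|B(x,r)|$. This function is $\simeq1$ and uniformly Lipschitz, and $\widetilde L^*(\mathcal J\cdot v\circ\Phi)=\mathcal J\cdot(r^2L^*v)\circ\Phi$. So Lemma \ref{lem:local}(ii) gives in the same way $(R_r^*)^Kf(\xi)=\ip f{\beta_\xi}$, where, for $d(\xi,\xi')\le c_0r$,
\[
\|\phi_\xi^{-1}\beta_\xi\|\lesssim|B(\xi,r)|^{-1/2},\qquad\|\phi_\xi^{-1}(\beta_\xi-\beta_{\xi'})\|\lesssim\Big(\frac{d(\xi,\xi')}r\Big)^{1/2}|B(\xi,r)|^{-1/2}.
\]

\emph{Conclusion.} We have $r^{|D|}DR_r^{2K+j}f(x)=\ip f{(R_r^*)^{K+j}\alpha_x}$, so the kernel is $k_r(x,\xi)=\ip{\alpha_x}{R_r^j\beta_\xi}$. Since $\phi_x\phi_\xi\le\exp(-\theta d_r(x,\xi))$, (\ref{weighted}) and doubling give
\[
|k_r(x,\xi)|\lesssim|B(x,r)|^{-1/2}|B(\xi,r)|^{-1/2}\exp(-\theta d(x,\xi)/r)\lesssim h_r(x,\xi).
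\]
Replacing $\alpha_x$ or $\beta_\xi$ by a difference proves (\ref{k2}) and (\ref{k3}) for increments at most $c_0r$. For larger increments they follow from (\ref{k1}).
\end{proof}

Two standard consequences of doubling will be used. With $d=d(x,\xi)$ and $\gamma>0$,
\begin{equation}\label{h}
\int_M\Big(1+\frac dr\Big)h_r\,d\xi+\int_M\Big(1+\frac dr\Big)h_r\,dx\lesssim1,\qquad
\int_0^{r_0}r^{-\gamma}h_r\,\frac{dr}r\lesssim\frac{d^{-\gamma}}{|B(x,d)|}.
\end{equation}

\begin{proposition}[Representation formula]
For $v\in\cC$, $D\in\cD^+$ and $0<t\le r_0$, in the sense of distributions in the interior of $M$,
\begin{equation}\label{rep}
Dv=DR_t^{2K}v-4K\lim_{\delta\to0}\int_\delta^tr^2DR_r^{2K+1}Lv\,\frac{dr}r .
\end{equation}
\end{proposition}

\begin{proof}
The resolvent identity gives $\frac d{dr}R_r=\frac2rR_r(R_r-1)$ on $L^2$, and $(R_r-1)v=r^2R_rLv$ for $v\in\cC$. Hence $\frac d{dr}R_r^{2K}v=4KrR_r^{2K+1}Lv$, and $R_r^{2K}v\to v$ in $L^2$ as $r\to0$. Integrate in $r$ and apply $D$.
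\end{proof}

\begin{corollary}
Let $1<p<\infty$ and $v\in\cS^p$. Then
\begin{align}
\|Xv\|_{L^p}&\lesssim t\|v\|_{S^{2,p}}+t^{-1}\|v\|_{L^p}&&\text{if }0<t\le r_0,\label{interp}\\
\|v\|_{S^{1,\tilde p}}&\lesssim\|v\|_{S^{2,p}}&&\text{if }0\le1/p-1/\tilde p<1/\nu,\label{sob}\\
\|v\|_{C^\alpha}+\|Xv\|_{C^\alpha}&\lesssim\|v\|_{S^{2,p}}&&\text{if }0<\alpha<1-\nu/p.\label{morrey}
\end{align}
\end{corollary}

\begin{proof}
By Lemma \ref{lem:dense} we may take $v\in\cC$. By (\ref{k1}), (\ref{k2}), (\ref{h}) and $h_r\lesssim r^{-\nu}$, the operators of Theorem \ref{thm:kernel} have norm $\lesssim r^{-\nu(1/p-1/\tilde p)}$ from $L^p$ to $L^{\tilde p}$, and $\lesssim r^{-\alpha-\nu/p}$ from $L^p$ to $C^\alpha$. Insert these bounds in (\ref{rep}), with $|D|\le1$ and $L=\sum X_i^2+X_0$.
\end{proof}

\section{Singular integral estimates}\label{sec:SI}

Write $\cD v=(Dv)_{D\in\cD}$. Both main theorems will follow from the next inequality.

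\begin{theorem}\label{thm:osc}
Let $1<p<\infty$. Let $b$ be any measurable frozen coefficient and $g$ any bounded measurable function of $y$. For $v\in\cS^p$ and every ball $B=B(x_0,t)$,
\begin{equation}\label{osc}
\osc(\cD v,B)\le C\sum_{k\ge1}2^{-k}\big(|L_bv-g|^p\big)_{2^kB}^{1/p}+Ct\|v\|_{L^1},
\end{equation}
where $C$ depends only on the system, $M$, $\mu$ and $p$.
\end{theorem}

\begin{proof}
Mollifications of $b$ are frozen coefficients and converge to $b$ boundedly a.e. By this and Lemma \ref{lem:dense}, we may assume that $b$ is smooth and $v\in\cC$. Fix $D\in\cD$, let $A_r=r^2DR_r^{2K+1}$, with kernel $k_r$, and let $T_\delta=\int_\delta^{r_0}A_r\,dr/r$.

\emph{Cancellation.} We claim that
\begin{equation}\label{canc}
\int_Mk_r(x,\xi)\,g(y(\xi))\,d\xi=0,\qquad\Big|\int_Mk_r(x,\xi)\,dx\Big|\lesssim r^2 .
\end{equation}
For smooth $g$, the equation $w-r^2\partial_y^{1+e}w=g$ has a solution $w=w(y)$ in $\cC$, and $R_rg=w$ by uniqueness. Thus $R_r^{2K+1}g$ is a function of $y$, and $D$ annihilates it. The first claim follows, by approximation for bounded $g$.

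Next, $\int_MDw=\int_Mw\,D^*1$ for $w\in\cC$. Indeed, when $\partial M\ne\emptyset$, $D$ contains at most one derivative in $y$, so the boundary terms involve only $w$ and its tangential derivatives. Hence $|\int A_rf|\lesssim r^2\|R_r^{2K+1}f\|_{L^1}\lesssim r^2\|f\|_{L^1}$, which is the second claim.

\emph{Continuity on $L^2$.} Let $\sigma\le r$. By (\ref{canc}), the kernels of $A_\sigma A_r^*$ and $A_\sigma^*A_r$ are, respectively,
\begin{gather*}
\int k_\sigma(x,\xi)\,[k_r(x',\xi)-k_r(x',x)]\,d\xi,\\
\int k_\sigma(x,\xi)\,[k_r(x,\xi')-k_r(\xi,\xi')]\,dx+O\big(\sigma^2h_r(\xi,\xi')\big).
\end{gather*}
By (\ref{k1})--(\ref{k3}) and (\ref{h}), the integral of the absolute value of either kernel, in either variable, is $\lesssim(\sigma/r)^{1/2}$. Schur's test and (F1) show that $T_\delta$ is bounded on $L^2$ uniformly in $\delta$ and $b$.

\emph{Continuity on $L^p$.} By (\ref{k2}) and (\ref{h}), the kernel $\Gamma_\delta$ of $T_\delta$ satisfies
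\begin{equation}\label{CZ}
|\Gamma_\delta(x,\xi)-\Gamma_\delta(x',\xi)|\lesssim\frac{d(x,x')}{d(x,\xi)}\,\frac1{|B(x,d(x,\xi))|}\qquad\text{if }d(x,\xi)\ge2d(x,x').
\end{equation}
By (\ref{k3}), the transposed kernel satisfies the same bound with the first quotient raised to the power $1/2$. By (F2), $T_\delta$ is uniformly bounded on $L^p$.

\emph{Oscillation.} Let $f=Lv-g$, so that $T_\delta Lv=T_\delta f$ by (\ref{canc}). The $L^p$ bound gives $\osc(T_\delta(f1_{2B}),B)\lesssim(|f|^p)_{2B}^{1/p}$. By (\ref{CZ}), $\osc(T_\delta(f1_{M\setminus2B}),B)\lesssim\sum_{k\ge2}2^{-k}(|f|)_{2^kB}$. Now use (\ref{rep}) at the scale $r_0$. The limit there holds weakly in $L^p$, and $\osc(\cdot,B)$ is weakly lower semicontinuous. The remaining term $DR_{r_0}^{2K}v$ has oscillation $\lesssim t\|v\|_{L^1}$ by (\ref{k2}).
\end{proof}

\section{$L^p$ estimates}\label{sec:Lp}

We return to $\cL$. Given $\bar x\in\overline{U'}$, take the chart of Lemma \ref{lem:normal}, so small that it lies in $U$ if $\bar x\notin\Sigma$. Extend the system $X'$ to $\T^n$. In case (A) let $J=[0,\rho]$ if $\bar x\in\Sigma$, and $J=[-\rho,\rho]$ otherwise. In all cases $M\cap Q_\rho$ is the part of the chart lying in $U\cup\Sigma$. Extend $a'$ to $M$ as $\chi a'+(1-\chi)(\mathrm{Id},1)$, where $\chi\in C_0^\infty(Q_{\rho/2})$, $0\le\chi\le1$ and $\chi=1$ on $Q_{\rho/3}$. On $M$, the symbols $X$, $\cD$, $d$ and the norms refer to the extended system.

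The hypothesis on the coefficients will be used in the following form: for some $r_2>0$,
\begin{equation}\label{small}
\inf_b\,(|a'-b|)_{B(x,t)}<\delta'\qquad\text{for }x\in M\cap Q_{\rho/4},\ t\le r_2,
\end{equation}
where $b$ runs over the frozen coefficients with values in $\cK_{\mu'}$.

\subsection{Functions with small support}

\begin{proposition}\label{prop:small}
Let $1<p_*\le p<\infty$. There is $\delta'>0$, independent of $r_2$, such that (\ref{small}) implies the following. If $v\in\cS^{p_*}$ is supported in $Q_{\rho/4}$ and $\cL'v\in L^p$, then $v\in\cS^p$. If moreover $|\supp v|\le c^{-1}$, then
\begin{equation}\label{smallest}
\|v\|_{S^{2,p}}\le c\,(\|\cL'v\|_{L^p}+\|v\|_{L^p}).
\end{equation}
The constant $c$ depends on $a'$ only through $\mu'$ and $r_2$.
\end{proposition}

\begin{proof}
Let $F=\cL'v$. Fix $1<p_0<p_1<p_*$ and an integer $k_0$, to be chosen. For every frozen coefficient $b$,
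\begin{equation}\label{freeze}
|L_bv-F|\lesssim|a'-b|\,|\cD v| .
\end{equation}
Let $B=B(x_0,t)$ contain $x$. If $2^{k_0+1}t>r_2$, then $\osc(\cD v,B)\le c\|\cD v\|_{L^1}$, with $c$ depending on $k_0$ and $r_2$.

Suppose that $2^{k_0+1}t\le r_2$. If $2^{k_0}B$ contains a point $x_1\in\supp v$, choose $b$ by applying (\ref{small}) to $B(x_1,2^{k_0+1}t)\supset2^{k_0}B$. Otherwise choose any $b$. By H\"older's inequality, doubling and the boundedness of $a'-b$,
\[
\big(|a'-b|^{p_0}|\cD v|^{p_0}\big)_{2^kB}^{1/p_0}\le
\begin{cases}C(k_0)\,(\delta')^{1/p_0-1/p_1}\,\cM_{p_1}(\cD v)(x),&k\le k_0,\\ C\,\cM_{p_1}(\cD v)(x),&k>k_0.\end{cases}
\]
Apply Theorem \ref{thm:osc} with exponent $p_0$ and $g=0$. Combining the two cases,
\[
(\cD v)^\#\le C\cM_{p_1}F+c\big(\|\cD v\|_{L^1}+\|v\|_{L^1}\big)+\Big(C2^{-k_0}+C(k_0)(\delta')^{1/p_0-1/p_1}\Big)\cM_{p_1}(\cD v).
\]
Choose $k_0$, and then $\delta'$, so that the last coefficient is at most $\epsilon_0$. Lemma \ref{lem:FS} gives
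\[
\|\cD v\|_{L^p}\le c\,(\|F\|_{L^p}+\|\cD v\|_{L^1}+\|v\|_{L^1}).
\]
The same bound holds for $\partial_y^{1+e}v=F-\sum a'_DDv$.

In particular $(\sum X_i^2+X_0)v\in L^p$. For $|D|\le1$ the integral in (\ref{rep}) converges in operator norm, so that formula extends to $\cS^{p_*}$ and shows that $v,Xv\in L^p$. Thus $v\in\cS^p$. Finally, $\|\cD v\|_{L^1}\le|\supp v|^{1-1/p}\|\cD v\|_{L^p}$ can be absorbed when the support is small, and (\ref{interp}) takes care of $Xv$.
\end{proof}

\subsection{Nonvanishing functions}

\begin{proposition}\label{prop:nonvan}
Let $u,p_*,p$ be as in Theorem \ref{thm:L}, and let (\ref{small}) hold with $\delta'$ small enough, independently of $r_2$. Then, for every $\zeta\in C_0^\infty(Q_{\rho/4})$, we have $\zeta u\in\cS^p$ and
\[
\|\zeta u\|_{S^{2,p}(M)}\le c_\zeta\,\mathcal E,\qquad\mathcal E=\|\cL u\|_{L^p(U)}+\|u\|_{L^p(U)} .
\]
\end{proposition}

\begin{proof}
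By (\ref{normal}),
\begin{equation}\label{leib}
\cL'(\zeta u)=\zeta\kappa^{-1}\cL u+\sum_{j\ge1}\Big(2\sum_{i\ge1}a'_{ij}X'_i\zeta-\zeta h_j\Big)X_j'u+u\,\cL'\zeta .
\end{equation}
Choose exponents $p_*=s_0\le\dots\le s_N=p$ with $1/s_k-1/s_{k+1}<1/\nu$, and take $\delta'$ admissible in Proposition \ref{prop:small} for all the pairs $(p_*,s_k)$. Suppose that $\zeta u\in\cS^{s_k}$ for every $\zeta$, as is the case for $k=0$. By (\ref{sob}) and (\ref{leib}), $\cL'(\zeta u)\in L^{s_{k+1}}$, and so $\zeta u\in\cS^{s_{k+1}}$. Hence $\zeta u\in\cS^p$ for every $\zeta$.

Take a cube $Q\Subset Q_{\rho/4}$ small enough for (\ref{smallest}), and let $Q^k=(1-2^{-k-1})Q$ be the concentric cubes. Choose $\zeta_k\in C_0^\infty(Q^{k+1})$ equal to $1$ on $Q^k$, with $|\nabla^j\zeta_k|\le c2^{jk}$ for $j\le2$. Put $n_k=\|\zeta_ku\|_{S^{2,p}}$. By (\ref{smallest}), (\ref{leib}), and (\ref{interp}) with $t$ a small multiple of $2^{-k}$,
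\[
n_k\le c\,2^k\|X(\zeta_{k+1}u)\|_{L^p}+c\,4^k\mathcal E\le\tfrac18n_{k+1}+c'4^k\mathcal E .
\]
By the first part of the proof, $n_k=O(4^k)$. Iteration therefore gives $n_0\le2c'\mathcal E$. Finitely many cubes $Q^0$ cover $\supp\zeta$, and the proposition follows.
\end{proof}

\subsection{Estimates in the original variables}

\begin{proof}[Proof of Theorem \ref{thm:L}]
Choose finitely many charts, contained in $\Omega''$, whose cubes $Q_{\rho/8}$ cover $\overline{U'}$. They do not depend on $a$. In one of them write $a'(x)=\mathcal A(x,a(x))$, with $\mathcal A$ smooth, as in Lemma \ref{lem:normal}. For $x_1\in M\cap Q_{\rho/4}$ and $g:\R\to\cK_\mu$, the function $b=\mathcal A(x_1,g(\tau))$ depends only on $y$ and defines a frozen coefficient. Near $x_1$,
\[
|a'(x)-b(y)|\le C|a(x)-g(\tau(x))|+C|x-x_1| .
\]
By doubling and the local equivalence of the distances, the left side of (\ref{small}) is at most $C\eta_{\Omega''}(Ct)+Ct$ for small $t$. So (\ref{small}) holds in all the charts if $\delta$ is small, with $r_2$ depending on $r_1$. Apply Proposition \ref{prop:nonvan} with $\zeta=1$ on $Q_{\rho/8}$ and sum over the charts.
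\end{proof}

\section{Schauder estimates}

We keep the setting of Section \ref{sec:Lp}, and define $C_y^\alpha(M)$ like $C^\alpha_\tau(U)$, with $y$ in place of $\tau$. Under the assumptions of Theorem \ref{thm:S}, Lemma \ref{lem:normal} shows that $a'$, $\zeta\kappa^{-1}$ and $\zeta h_j$ belong to $C^\alpha_y(M)$ for $\zeta\in C_0^\infty(Q_{\rho/4})$.

\begin{proof}[Proof of Theorem \ref{thm:S}]
Let $x_0=(y_0,z_0)$ and $x=(y,z)$ be points of $M$. In a curve (\ref{curve}) from $x_0$ to $x$, set all the controls equal to zero except that of $X_e'$. The new curve ends at $(y,z_0)$. Hence $d(x,(y,z_0))\le2d(x,x_0)$, and for $f\in C_y^\alpha(M)$
\begin{equation}\label{leaf}
|f(y,z)-f(y,z_0)|\le\big(2d(x,x_0)\big)^\alpha\|f\|_{C_y^\alpha}.
\end{equation}
Since $a'(\cdot,z_0)$ is a frozen coefficient, (\ref{small}) holds for every $\delta'>0$ with a suitable $r_2$.

Put $\mathcal E=\|\cL u\|_{C^\alpha_\tau(U)}+\|u\|_{L^\infty(U)}$, and fix $p\ge p_*$ with $\nu/p<\min(\alpha,1-\alpha)$. Let $v=\zeta u$, where $\zeta\in C_0^\infty(Q_{\rho/4})$ equals $1$ on $Q_{\rho/8}$, and let $F=\cL'v$. Proposition \ref{prop:nonvan} and (\ref{morrey}), applied also with a larger cutoff, together with (\ref{leib}), give
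\[
\|v\|_{S^{2,p}}+\|v\|_{C^\alpha}+\|Xv\|_{C^\alpha}+\|F\|_{C_y^\alpha}\le c\,\mathcal E .
\]

For $B=B(x_0,t)$ with $t\le\operatorname{diam}M$, apply Theorem \ref{thm:osc} with $b=a'(\cdot,z_0)$ and $g=F(\cdot,z_0)$. By (\ref{freeze}) and (\ref{leaf}),
\begin{equation}\label{camp}
\osc(\cD v,B)\le c\,t^\alpha\sum_{k\ge1}2^{-k(1-\alpha)}\Big(\mathcal E+(|\cD v|^p)_{2^kB}^{1/p}\Big).
\end{equation}
The averages on the right are at most $ct^{-\nu/p}\mathcal E$. By (F3) with $\beta=\alpha-\nu/p$, we get $\|\cD v\|_{L^\infty}\le c\,\mathcal E$. Inserting this in (\ref{camp}) and using (F3) again,
\[
\|\cD v\|_{C^\alpha(M)}\le c\,\mathcal E .
\]
Consequently $\partial_y^{1+e}v=F-\sum a_D'Dv$ is bounded by $c\,\mathcal E$ in $C_y^\alpha(M)$. Under the assumptions of (ii), the same identity bounds it in $C^\alpha(M)$.

On $Q_{\rho/8}$ the functions $X_iX_ju$ and $X_0u$, formed with the original fields, are smooth combinations of $\partial_y^{1+e}u$, $\cD u$ and the $X_k'u$, $k\ge1$. For the derivatives listed in (i), the term $\partial_y^{1+e}u$ does not occur. This is clear in case (B). In case (A) it holds because $X_0=X_0'+(X_0\tau)X_1'$, and because $Z\tau=0$ forces $Z$ to be a combination of $X_2',\dots,X_q'$.

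Finally, cover $\overline{U'}$ by finitely many cubes $Q_{\rho/8}$. Two sufficiently close points lie in a common cube, and for the other pairs the H\"older quotient is controlled by the supremum norm.
\end{proof}

\section{Failure at a characteristic point}

The example is self-similar, in the spirit of Krylov's counterexamples \cite{K3}. Stronger counterexamples, with more irregular coefficients, are in \cite{DL}.

\begin{proof}[Proof of Proposition \ref{prop:ex}]
For $t<0$ let $\xi=x/\sqrt{-t}$. Then $a=1$ for $|\xi|<1$ and $a=A$ otherwise. The function $u=(-t)^{\beta/2}\varphi(\xi)$ solves $\cL u=0$ if
\begin{equation}\label{ode}
a\varphi''-\tfrac12\xi\varphi'+\tfrac12\beta\varphi=0 .
\end{equation}
Let $w(\xi)=\exp\big(-\int_0^\xi\frac{s}{2a(s)}ds\big)$, and let $\mathbb E$ denote integration against the probability measure proportional to $(w/a)\,d\xi$. This measure is comparable to a Gaussian, so its space $H^1$ embeds compactly in its space $L^2$. Hence $\mathbb E[a\varphi'^2]/\mathbb E[\varphi^2]$ attains a positive minimum $\beta/2$ among even functions of mean zero. A minimizer $\varphi$ belongs to $W^{2,\infty}_{loc}$, solves (\ref{ode}), and is not affine.

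We claim that $\beta<2$. The identity $\mathbb E[af''-\frac12\xi f']=0$, for $f=\xi^2$ and $f=\xi^4$, gives $\mathbb E\xi^2=2\mathbb Ea$ and $\mathbb E\xi^4=6\mathbb E[a\xi^2]$. Testing with $\xi^2-\mathbb E\xi^2$, we find
\[
\frac\beta2\le\frac{4\mathbb E[a\xi^2]}{4\mathbb E[a\xi^2]+2\big(\mathbb E[a\xi^2]-\mathbb Ea\,\mathbb E\xi^2\big)}<1,
\]
because $a$ is a nondecreasing, nonconstant function of $\xi^2$.

Next we continue $u$ to $t\ge0$. For $x>0$ and $t\le0$ the real function
\[
G(t,x)=\pi^{-1/2}\int_\R\big(x+2is\sqrt{-At}\big)^\beta\exp(-s^2)\,ds
\]
solves $G_t=AG_{xx}$. It is continuous up to $t=0$ with its $x$-derivatives, and $G(0,x)=x^\beta$. By homogeneity $\psi=G(-1,\cdot)$ solves (\ref{ode}) for $\xi>1$, and $\psi\sim\xi^\beta$ at infinity. The second solution $\psi\int^\xi(w\psi^2)^{-1}$ is not square integrable for $\mathbb E$. So $\varphi=c\psi$ for $\xi>1$, and $u(0^-,x)=c|x|^\beta$. For $t>0$ let $u$ be the solution of $u_t=Au_{xx}$ with this initial value, given by the heat kernel. Then $u\in S^{2,\infty}_{loc}(\R^2\setminus\{0\})$, $\cL u=0$ there, $u(\lambda^2t,\lambda x)=\lambda^\beta u(t,x)$, and $u_{xx}\not\equiv0$.

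Let $p=3/(2-\beta)$. Let $\chi$ be smooth, equal to $0$ near the origin and to $1$ outside the unit disc, and set $u_\delta(t,x)=\chi(t/\delta^2,x/\delta)u(t,x)$. By homogeneity, $\|\cL u_\delta\|_{L^p(\R^2)}$ is finite and independent of $\delta$. Also $\|u_\delta\|_{L^p(\Omega)}$ is bounded, while $\|\partial_x^2u_\delta\|^p_{L^p(\Omega')}\ge c\log(1/\delta)$ as $\delta\to0$.
\end{proof}

\end{document}
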